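\documentclass{report}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathbb H}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\bf Proof of Theorem (\ref{#1}).}\ }

\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\pagenumbering{roman}
\begin{center}
{\Large\bf Natural Cochain Complexes for Restricted Lie Algebras}
\vskip 0.2in
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\newpage
\begin{center}
\underline{\bf\Large Abstract}
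\end{center}

\noindent
For every restricted Lie algebra $\g$ over a field of characteristic $p>0$, we construct an explicit cochain complex that computes restricted cohomology in all degrees. The complex uses no basis and is natural in $\g$. Its cochains are polynomial maps on $\g^{\oplus(p-1)}$, and its coboundary is alternately $D$ and $D^{p-1}$, where $D$ is a first order differential operator with $D^p=0$. If $\dim\g=n$, the corresponding free resolution has rank $n^w/w!+O(n^{w-1})$ in degree $k$, where $w=pt$ for $k=2t$ and $w=pt+1$ for $k=2t+1$. We prove that no natural resolution has a smaller exponent or a smaller leading coefficient. In particular, for odd $p$, the rank $\binom{n+k-1}{k}$ of May's resolution, which Evans proposed for a general explicit complex, cannot be attained naturally in any degree $k\ge2$. On algebras of bounded dimension it is attained up to a constant factor, by a natural subcomplex of ours. We also find the exact optimal rank in degree 2 over all but the smallest fields, and we give a formula for the cup product.

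\newpage
\pagenumbering{arabic}
\chapter{Introduction}

Lie algebra cohomology became a practical tool when Chevalley and Eilenberg wrote down their complex \cite{CE}. The complex is given by a closed formula in every degree, it is natural in the Lie algebra, and it is small. Over a field $\F$ of characteristic $p>0$, the Lie algebras of groups and of derivations also carry a $p$-th power operation. Jacobson \cite{J} attached to such a restricted Lie algebra $\g$ its restricted enveloping algebra $u$, and Hochschild \cite{H} introduced the cohomology
\[H^k(\g;M)=\Ext^k_u(\F,M).\]
One would like a complex for this cohomology with the same three virtues.

The bar complex is explicit and natural, but if $\dim\g=n$ and $\dim M=m$, its $k$-cochains have dimension $(p^n-1)^km$. May \cite{May} constructed a resolution, valid in all degrees, whose cochains have dimension
\begin{equation}\label{eq:may}
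\binom{n+k-1}{k}\,m;
\end{equation}
see also \cite{IS} and the account in \cite{Dr}. For abelian $\g$ such a resolution is a case of Tate's construction \cite{Ta}. When $p=2$, May's resolution is explicit and natural, and it is one of Priddy's Koszul resolutions \cite{Pr}. When $p$ is odd, its differential is built recursively from a choice of basis, and it is not natural.

Evans \cite{E}, and then Evans and Fuchs \cite{EF}, looked for explicit formulas. They obtained a complex of dimension (\ref{eq:may}) for abelian $\g$ in degrees less than $p$, and basis-free cochains of degree at most 3 for arbitrary $\g$. The last chapter of \cite{E} asks for a construction in all degrees and suggests that the dimensions (\ref{eq:may}) should persist. For odd $p$, recent work still relies on the low degree formulas \cite{EM,BM}, and we know of no earlier natural complex whose size in each degree is polynomial in $n$.

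In this paper we construct such a complex, and we determine how small a natural complex can be. Put
\[w(2t)=pt,\qquad w(2t+1)=pt+1.\]
Our $k$-cochains are the polynomial maps $f(x_1,\dots,x_{p-1})$ from $\g^{\oplus(p-1)}$ to $M$ of weight $w(k)$, where $x_i$ has weight $i$. The coboundary is $D$ in even degrees and $D^{p-1}$ in odd degrees. Here $Df=df+x_1f$, and $d$ is the derivative along an explicit vector field, chosen so that the connection $D$ has zero $p$-curvature. For $p=2$ this is the complex of May and Priddy. The main results are the following.
\begin{itemize}
\item[(i)] The complex computes $H^k(\g;M)$ for all $k$, $p$, $\g$ and $M$, and it is natural (Theorem (\ref{thm:main})). Its $k$-cochains have dimension $\bigl(n^{w(k)}/w(k)!+O(n^{w(k)-1})\bigr)m$.
\item[(ii)] For every natural free resolution, the $k$-cochains of an $n$-dimensional algebra with zero operations have dimension at least $\binom{n}{w(k)}m$. If $|\F|>w(k)+1$, they have dimension at least $\binom{n+w(k)-1}{w(k)}m$ (Theorem (\ref{thm:lower})). Thus the exponent and the leading coefficient in (i) are both optimal.
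\item[(iii)] For odd $p$ and $k\ge2$, the dimension (\ref{eq:may}) is unattainable even if we ask only for compatibility with the automorphisms of one such algebra, of dimension $n>w(k)$ (Theorem (\ref{thm:aut})).
\item[(iv)] On algebras of dimension at most $N$, a natural subcomplex has the same cohomology, and its dimension is at most a constant $c(p,N)$ times (\ref{eq:may}) in every degree (Theorem (\ref{thm:trunc})). This is the optimal order of growth in $k$.
\end{itemize}

Several ingredients come from elsewhere. Troesch \cite{Tr} used $p$-complexes of symmetric powers to resolve Frobenius twists of functors. Lemma (\ref{lem:troesch}) is the simplest case of his theorem, and we prove it by a Koszul complex argument familiar from the representations of cyclic groups \cite{AF}. Our product formula comes from Touz\'e's treatment of tensor products of $p$-complexes \cite{To}. Minimal resolutions over polynomial rings are known not to be equivariant in general in characteristic $p$ \cite{CR}. In degree 2, the obstruction behind (iii) is of the same kind as Petrov's nonzero class in $\Ext^{p-1}_{GL(V)}(\Lambda^pV,V^{(1)})$ \cite{Pe}, although we do not use that result.

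Chapter 2 collects the facts that we need about restricted Lie algebras, polynomial laws, $p$-complexes and the bar complex. Chapter 3 contains the results. Section (3.1) treats algebras with zero operations, and section (3.2) defines the complex and proves (i). Section (3.3) proves (ii), (iii) and (iv). In section (3.4) we compare our low degree cochains with those of \cite{E}, correct the dimension count given there, and find the exact optimal size in degree 2. Section (3.5) describes the cup product. Chapter 4 states what remains open.

\chapter{Background}

\section{Restricted Lie Algebras}

Throughout, $\F$ is an arbitrary field of characteristic $p>0$, and $\g$ is a restricted Lie algebra over $\F$. Its dimension may be infinite unless we say otherwise. We write $u=u(\g)$ for the restricted enveloping algebra, and ``module'' means left $u$-module. We call $\g$ \emph{strongly abelian} if its bracket and $p$-operator are zero. The strongly abelian algebra on the vector space $\g$ is denoted $\g_0$.

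We use three facts from \cite[Chapter V]{J}. First, if $K$ is a commutative $\F$-algebra, then $K\otimes\g$ is closed under commutators and $p$-th powers in $K\otimes u$. Second, let $u_i$ be the span of the products of at most $i$ elements of $\g$. The associated graded algebra is $u(\g_0)$, the quotient of the symmetric algebra $S(\g)$ by all $g^p$ with $g\in\g$. Third, in any associative $\F$-algebra we have Jacobson's formula
\begin{equation}\label{eq:jacobson}
(a+b)^p=a^p+b^p+\sum_{r=1}^{p-1}s_r(a,b),
\end{equation}
where $rs_r(a,b)$ is the coefficient of $\lambda^{r-1}$ in $(\ad(\lambda a+b))^{p-1}(a)$.

\begin{definition}
A natural resolution $Q$ on a category of restricted Lie algebras assigns to each object $\g$ a resolution $Q(\g)\to\F$ by free $u(\g)$-modules, and to each morphism $\varphi$ a chain map $Q(\varphi)$ over the identity of $\F$. We require that $Q(\varphi)(aq)=\varphi(a)Q(\varphi)(q)$, and that identities and compositions be preserved. We say that $Q$ has finite type if every $Q_k(\g)$ has finite rank.
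\end{definition}

The complex $\Hom_u(Q(\g),M)$ is then natural in $\g$ and $M$, and its $k$-cochains have dimension $\rank Q_k(\g)\cdot\dim M$.

\section{Polynomial Laws}

Let $W=\g^{\oplus(p-1)}$, with points $x=(x_1,\dots,x_{p-1})$. A \emph{polynomial law} from $W$ to a vector space $M$ is a family of maps $f:K\otimes W\to K\otimes M$, natural in the commutative $\F$-algebra $K$. It has \emph{weight} $j$ if
\[f(\lambda x_1,\lambda^2x_2,\dots,\lambda^{p-1}x_{p-1})=\lambda^jf(x)\qquad(\lambda\in K).\]
We write $A^j(M)$ for the space of laws of weight $j$, and $A(M)=\bigoplus_jA^j(M)$. By \cite{Ro},
\[A^j(M)=\Hom_\F(\Gamma_j,M),\]
where $\Gamma=\bigoplus_j\Gamma_j$ is the divided power algebra of $W$, graded by weight.

Concretely, choose a basis $\{e_\alpha\}$ of $\g$, write $x_i=\sum_\alpha y_{i\alpha}e_\alpha$, and give $y_{i\alpha}$ weight $i$. An element of $A^j(M)$ is a formal sum of monomials of weight $j$ with arbitrary coefficients in $M$, and $\Gamma_j$ has a basis dual to these monomials. The \emph{degree} of a monomial is its number of factors, and its \emph{excess} is its weight minus its degree. Both gradings are independent of the basis. If $\g$ is finite dimensional, then simply $A(M)=R\otimes M$, where $R=\F[y_{i\alpha}]$ is the ring of polynomials on $W$.

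If $v:W\to W$ is a law, the \emph{derivative of $f$ along $v$} is the coefficient of $\varepsilon$ in $f(x+\varepsilon v(x))$, where $\varepsilon^2=0$. It obeys the Leibniz rule. An operator $A^j(M)\to A^{j'}(M)$ that is natural in the vector space $M$ is the transpose of a linear map $\Gamma_{j'}\to\Gamma_j$. Such an operator is therefore determined by its effect on monomials.

\section{$p$-Complexes}

Let $\Pi=\F[D]/(D^p)$. A \emph{$p$-complex} is a $\Pi$-module $A=\bigoplus_{j\ge0}A^j$ with $DA^j\subset A^{j+1}$. A finite dimensional $\Pi$-module is a sum of Jordan blocks of size at most $p$, and the blocks of size $p$ are free. We let $D$ act on tensor products by the Leibniz rule. The tensor product of a free module with any module is free. Free $\Pi$-modules are injective, so the quotient of a free module by a free submodule is free.

The \emph{contraction} of a $p$-complex $A$ is the ordinary complex
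\[A^0\xrightarrow{\ D\ }A^1\xrightarrow{D^{p-1}}A^p\xrightarrow{\ D\ }A^{p+1}\xrightarrow{D^{p-1}}A^{2p}\longrightarrow\cdots,\]
which has $A^{w(k)}$ in degree $k$. In a free module the kernel of $D^i$ is the image of $D^{p-i}$. Hence the contraction of a free $p$-complex is exact.

\section{The Bar Complex}

Let $V$ be strongly abelian with basis $e_1,\dots,e_n$, and let $u^+$ be the augmentation ideal of $u(V)$. The bar complex $B=B(V)$ has terms $B_j=(u^+)^{\otimes j}$ and boundary
\[b[a_1|\cdots|a_j]=\sum_{i=1}^{j-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_j].\]
It computes $\Tor^u(\F,\F)$, and deconcatenation is a chain map $B\to B\otimes B$. It is a direct sum of subcomplexes $B_\mu$, where $\mu=(\mu_1,\dots,\mu_n)$ is the multidegree in $e_1,\dots,e_n$. We write $\pi_\mu$ for the projection onto $B_\mu$.

For $x\in V$ we have the cycle
\[\gamma_k(x)=[x|x^{p-1}|x|x^{p-1}|\cdots]\in B_k,\]
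which is homogeneous of degree $w(k)$ in $x$. If $n=1$, the periodic resolution of $\F$ over $\F[e_1]/(e_1^p)$ shows that $H_k(B)$ is one dimensional and spanned by $\gamma_k(e_1)$. By the K\"unneth formula, $H_k(B)$ has in general a basis with multidegrees
\begin{equation}\label{eq:tor}
(w(k_1),\dots,w(k_n)),\qquad k_1+\dots+k_n=k.
\end{equation}
In particular, $\dim H_k(B)=\binom{n+k-1}{k}$.

Let $Q$ be a natural resolution, and put $X=\F\otimes_uQ$, so that $\dim X_k=\rank Q_k$. If $Z$ is the total complex of the two-sided bar construction $B(\F,u,Q)$, we have natural quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
X\longleftarrow Z\longrightarrow B.
\end{equation}
Thus $\rank Q_k(V)\ge\binom{n+k-1}{k}$ always.

\chapter{Restricted Lie Algebra Cohomology}

\section{The Abelian Case}

We first study strongly abelian algebras, since a filtration will reduce the general case to them. Let $d_0$ be the derivative along $(x_2,\dots,x_{p-1},0)$. It preserves degree and raises weight and excess by one. If $M$ is a module, we also write $x_1$ for the operator $f\mapsto x_1f(x)$ on $A(M)$. Let $u^*$ be the dual of $u$, with the action $(af)(a')=f(a'a)$.

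\begin{theorem}\label{thm:abelian}
Let $\g$ be strongly abelian of finite dimension $n$.
\begin{itemize}
\item[(1)] With the operator $d_0+x_1$, the space $A(u^*)$ is the direct sum of a copy of $\F$ in weight $0$ and a free $p$-complex.
\item[(2)] With the operator $d_0$, the ring $R$ is a direct sum $R'\oplus R''$ of $p$-complexes, graded by weight and excess, such that $R''$ is free and $R'$ lies in excess at most $n(p-2)$.
\end{itemize}
\end{theorem}

The proof rests on one lemma. Let $S=\F[y_0,\dots,y_{p-1}]$, where $y_i$ has weight $i$. Let $D$ be the derivation of $S$ with $Dy_i=y_{i+1}$ for $i<p-1$ and $Dy_{p-1}=0$. Then $D^p$ is a derivation that kills the generators, so $D^p=0$. We write $S^m$ for the component of degree $m$, and $S^m_+$ for its part of positive weight.

\begin{lemma}[Troesch]\label{lem:troesch}
If $p\nmid m$, then $S^m$ is a free $\Pi$-module. If $p\mid m$, then $S^m=\F y_0^m\oplus S^m_+$ as a $\Pi$-module, and $S^m_+$ is free.
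\end{lemma}

\pf The module $J=S^1$ is free of rank one. For $0<j<p$, both $S^j$ and $\Lambda^jJ$ are direct summands of $J^{\otimes j}$, so they are free. The module $\Lambda^pJ$ is trivial of dimension one. For $m\ge p$, the Koszul complex therefore gives an exact sequence
\[0\to S^{m-p}\to\Lambda^{p-1}J\otimes S^{m-p+1}\to\cdots\to J\otimes S^{m-1}\to S^m\to0\]
with $p-1$ free middle terms. Passing from a module to the kernel of a surjection from a free module replaces each non-free block, of size $s$ say, by a block of size $p-s$. Doing this $p-1$ times changes nothing, because either $p-1$ is even, or $p=2$ and $s=1$. Hence $S^m$ and $S^{m-p}$ have the same non-free blocks.

By induction, $S^m$ has no non-free block if $p\nmid m$, and it has exactly one, of size 1, if $p\mid m$. In the second case $Dy_0^m=0$, so $S^m=\F y_0^m\oplus S_+^m$ is a decomposition of modules. The first summand accounts for the non-free block.\qed

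\pfof{thm:abelian} (1) The module $u^*$ is isomorphic to $\F[y_{01},\dots,y_{0n}]/(y_{01}^p,\dots,y_{0n}^p)$, with $e_\alpha$ acting as $\partial/\partial y_{0\alpha}$. The operator $x_1$ is then $\sum_\alpha y_{1\alpha}\,\partial/\partial y_{0\alpha}$. It follows that $A(u^*)$ is the $n$-th tensor power of $S/(y_0^p)$. In degree $m>0$, this quotient is $S^m/y_0^pS^{m-p}$ if $p\nmid m$, and $S_+^m/y_0^pS_+^{m-p}$ if $p\mid m$. Both are free by Lemma (\ref{lem:troesch}). So $S/(y_0^p)$ is the sum of $\F\cdot1$ and a free module, and the same holds for its tensor powers.

(2) After shifting the indices by one, $R$ is the $n$-th tensor power of $S/(y_{p-1})$, and excess in $R$ corresponds to weight in $S$. It is therefore enough to treat $S/(y_{p-1})$. Define a submodule $L^m\subset S^m$ by
\[L^m=\F y_0^m\ \text{ if }m\equiv0,\qquad L^m=y_0^{m-1}J\ \text{ if }m\equiv1\pmod p,\]
and $L^m=0$ otherwise. We claim that $S^m/(L^m+y_{p-1}S^{m-1})$ is free. If $m\equiv0$, it equals $S^m_+/y_{p-1}S^{m-1}$. If $m\equiv1$, it is the quotient of $S^m$ by $L^m\oplus y_{p-1}S_+^{m-1}$. Otherwise it equals $S^m/y_{p-1}S^{m-1}$. In each case it is a quotient of a free module by a free submodule, which proves the claim. The image of $L^m$ in $S/(y_{p-1})$ thus has a free graded complement in degree $m$, and this image lies in weights at most $p-2$.\qed

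\section{The Complex}

Now let $\g$ be arbitrary. For a sequence $I=(i_1,\dots,i_r)$ of positive integers, put
\[|I|=i_1+\dots+i_r,\qquad c(I)=\prod_{l=1}^r\binom{i_1+\dots+i_l-1}{i_l-1}.\]
We define a law $\Psi:W\to\g$ of weight $p$ by
\begin{equation}\label{eq:psi}
\Psi(x)=x_1^{[p]}+\sum_{r=2}^{p-1}\ \sum_{\substack{I=(i_1,\dots,i_r)\\|I|=p}}\frac{c(I)}{r}\,[x_{i_1},[x_{i_2},\dots,[x_{i_{r-1}},x_{i_r}]\cdots]].
\end{equation}
For example, $\Psi=x_1^{[2]}$ when $p=2$, and $\Psi=x_1^{[3]}-[x_1,x_2]$ when $p=3$. Let $d$ be the derivative along the vector field
\[(x_2,\dots,x_{p-1},-\Psi(x)).\]
For a module $M$, we put
\[D=d+x_1:A^j(M)\to A^{j+1}(M).\]
Our cochains and coboundary operators are
\[C^k(\g;M)=A^{w(k)}(M),\qquad
\delta^k=\begin{cases}D&\text{if $k$ is even,}\\D^{p-1}&\text{if $k$ is odd.}\end{cases}\]

\begin{theorem}\label{thm:main}
We have $D^p=0$, so that $C^*(\g;M)$ is a complex. There is a natural resolution $P$ on the category of all restricted Lie algebras such that $P_k=u\otimes\Gamma_{w(k)}$ and $C^*(\g;M)=\Hom_u(P(\g),M)$. In particular, the cohomology of $C^*(\g;M)$ is $H^k(\g;M)$ in every degree $k\ge0$.
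\end{theorem}

We need two lemmas. The first explains the formula (\ref{eq:psi}). It involves the noncommutative polynomials
\[\beta_0=1,\qquad\beta_m(a_1,a_2,\dots)=\sum_{|I|=m}c(I)\,a_{i_1}\cdots a_{i_r}.\]

\begin{lemma}\label{lem:curvature}
Let $z$ and $a$ be elements of an associative $\F$-algebra, and put $a_i=(\ad z)^{i-1}(a)$. Then
\begin{align}
(z+a)^m&=\sum_{j=0}^m\binom mj\beta_{m-j}(a_1,a_2,\dots)\,z^j,\label{eq:bell}\\
(z+a)^p&=z^p+a_p+\Psi(a_1,\dots,a_{p-1}),\label{eq:curv}
\end{align}
where $a_1^{[p]}$ means $a_1^p$.
\end{lemma}

\pf Separating the last entry of $I$ gives the recursion
\[\beta_{m+1}=\sum_j\binom mj\beta_{m-j}\,a_{j+1}.\]
Assume (\ref{eq:bell}) for $m$, multiply on the right by $z+a$, and use $z^ja=\sum_l\binom jla_{j-l+1}z^l$. By the recursion, the coefficient of $z^l$ is $\bigl(\binom m{l-1}+\binom ml\bigr)\beta_{m+1-l}$. This proves (\ref{eq:bell}) by induction.

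Now apply (\ref{eq:bell}) to the operators $\ad z$ and $\lambda\ad a$ with $m=p-1$, and evaluate at $a$. Since $(\ad z)^j(a)=a_{j+1}$, we obtain
\[(\ad(\lambda a+z))^{p-1}(a)=\sum_{|I|=p}\lambda^{r-1}c(I)\,[a_{i_1},[a_{i_2},\dots,[a_{i_{r-1}},a_{i_r}]\cdots]].\]
The term with $r=1$ is $a_p$. Hence (\ref{eq:curv}) follows from (\ref{eq:jacobson}).\qed

\begin{lemma}\label{lem:flat}
We have $d^p=0$ and $D^p=0$ on $A(M)$.
\end{lemma}

\pf If $\ell:W\to u$ is a law, the commutator of $d$ with multiplication by $\ell$ is multiplication by $d\ell$. Take $z=d$ and $a=x_1$ in Lemma (\ref{lem:curvature}). Then $a_i=x_i$ for $i<p$, and $a_p=-\Psi(x)$. So (\ref{eq:curv}) says that $D^p=d^p$.

It follows that $d^p$ commutes with both $d$ and $d+x_1$, and hence with $x_1$. Taking $M=u$ and applying this to the constant law $1$, we find $d^px_1=0$. Therefore $d^px_i=d^{i-1}d^px_1=0$ for all $i<p$. Thus $d^p$ kills every coordinate $y_{i\alpha}$. Since $d^p$ is a derivation, it kills every monomial. Since it is natural in the vector space $M$, it is zero.\qed

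\pfof{thm:main} Let $d^{\,t}$ and $y_{1\alpha}^t$ be the maps $\Gamma_{j+1}\to\Gamma_j$ whose transposes are $d$ and multiplication by $y_{1\alpha}$. Under the identification $A^j(M)=\Hom_u(u\otimes\Gamma_j,M)$, the operator $D$ is induced by
\[\partial(a\otimes\xi)=a\otimes d^{\,t}\xi+\sum_\alpha ae_\alpha\otimes y^t_{1\alpha}\xi.\]
The sum is finite for each $\xi$. Lemma (\ref{lem:flat}) holds for every $M$, so $\partial^p=0$. The maps $\partial$ and $\partial^{p-1}$ therefore make the free modules $P_k=u\otimes\Gamma_{w(k)}$ into a complex. Its last map is $u\otimes\g\to u$, $a\otimes g\mapsto ag$, so it is augmented over $\F$. Homomorphisms of restricted Lie algebras commute with $\Psi$, so $P$ is natural. It remains to prove that $P\to\F\to0$ is exact.

Suppose first that $\g$ is strongly abelian and finite dimensional. Then $d=d_0$, and the linear dual of $P$ is $\Hom_u(P,u^*)=C^*(\g;u^*)$. By Theorem (\ref{thm:abelian})(1), its cohomology is $\F$, concentrated in degree 0. So $P$ is a resolution. For an arbitrary strongly abelian algebra, $P$ is the directed union of the complexes of the finite dimensional subspaces, and it is again a resolution.

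In general, let $\Gamma^m$ be the component of $\Gamma$ of degree $m$, and filter $u\otimes\Gamma$ by the subspaces
\[\sum_{i+m\le s}u_i\otimes\Gamma^m\qquad(s\ge0).\]
Every term of $\Psi$ has degree at least 2, so $d^{\,t}-d_0^{\,t}$ lowers $m$, while $d_0^{\,t}$ preserves it. The sum over $\alpha$ in the formula for $\partial$ lowers $m$ by one and maps $u_i$ into $u_{i+1}$. Hence $\partial$ preserves the filtration, and on the associated graded space $u(\g_0)\otimes\Gamma$ it induces the operator $\partial$ of $\g_0$. The associated graded complex of $P(\g)\to\F\to0$ is therefore $P(\g_0)\to\F\to0$, which is exact. The filtration is exhaustive and bounded below, and the theorem follows.\qed

\begin{corollary}\label{cor:dim}
If $\dim\g=n$, then $\rank P_k(\g)$ is the coefficient of $q^{w}$, $w=w(k)$, in $\prod_{i=1}^{p-1}(1-q^i)^{-n}$. For fixed $p$ and $k$,
\[\rank P_k(\g)=\binom{n+w-1}{w}+O(n^{w-1}),\]
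and the error term is zero when $p=2$.
\end{corollary}

\pf The rank is the number of monomials of weight $w$. The binomial coefficient counts the monomials in the $y_{1\alpha}$ alone, and all the others have degree less than $w$.\qed

\section{The Size of a Natural Complex}

\subsection{Lower Bounds}

We now show that the leading term in Corollary (\ref{cor:dim}) is forced by naturality. Only strongly abelian algebras are needed.

\begin{theorem}\label{thm:lower}
Let $Q$ be a natural resolution of finite type on the category of finite dimensional strongly abelian algebras and injective linear maps. Let $\dim V=n\ge1$ and $w=w(k)$. Then
\[\rank Q_k(V)\ge\binom nw.\]
If $|\F|>w+1$, then
\[\rank Q_k(V)\ge\binom{n+w-1}{w}.\]
\end{theorem}

\begin{theorem}\label{thm:aut}
Let $p$ be odd, $k\ge2$ and $n>w(k)$, and let $V=\F^n$ be strongly abelian. If $Q$ is a free resolution of $\F$ over $u(V)$ that is natural for the automorphisms in $GL_n(\F_p)$, then
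\[\rank Q_k>\binom{n+k-1}{k}.\]
\end{theorem}

Both proofs detect a cycle that is zero in homology but nonzero in equivariant cohomology. We fix $k=2t+\epsilon\ge1$ with $\epsilon\in\{0,1\}$, and we write $w=w(k)=pt+\epsilon$. On a space with basis $e_1,\dots,e_n$, $n\ge w$, let $G=(\mathbb Z/p)^t$ act as follows. The $l$-th factor cyclically permutes the $e_a$ with $a$ in the block
\[J_l=\{(l-1)p+1,\dots,lp\},\]
and it fixes the other basis vectors.

For a chain complex $Y$ of $\F G$-modules, let $\HH_k(Y)$ be the space of morphisms to $Y$, in the derived category of $\F G$-modules, from the trivial module placed in degree $k$. This is hypercohomology, and we use the following standard properties. A $G$-invariant $k$-cycle has a class in $\HH_k(Y)$, which is zero if the cycle is the boundary of an invariant chain. Equivariant quasi-isomorphisms induce isomorphisms. Forgetting the action gives a natural map $\HH_k(Y)\to H_k(Y)$. Finally, if $Y$ is a bounded complex of free, and hence injective, $\F G$-modules, then $\HH_k(Y)=H_k(Y^G)$.

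Let $\chi=(1,\dots,1,0,\dots,0)$, with $w$ ones.

\begin{lemma}\label{lem:key}
The class of the invariant cycle $\pi_\chi\gamma_k(e_1+\dots+e_w)$ in $\HH_k(B_\chi)$ is not zero.
\end{lemma}

\pf For $1\le l\le t$, let $Y(l)$ be the part of $B$ that has degree one in each $e_a$ with $a\in J_l$ and degree zero in the other variables. Write $e_A=\prod_{a\in A}e_a$. Then $Y(l)_j$ has the basis $[e_{A_1}|\cdots|e_{A_j}]$, indexed by the ordered partitions of $J_l$ into $j$ nonempty sets. The $l$-th factor of $G$ fixes the single basis vector of $Y(l)_1$, and it permutes the basis of $Y(l)_j$ freely for $j\ge2$. Hence $\overline Y(l)=Y(l)/Y(l)_1$ is a bounded complex of free $\F[\mathbb Z/p]$-modules.

Let $L$ be the line spanned by $[\,]$ if $\epsilon=0$, and by $[e_w]$ if $\epsilon=1$. Iterated deconcatenation, followed by projection, is an equivariant chain map
\[B_\chi\longrightarrow\overline Y(1)\otimes\cdots\otimes\overline Y(t)\otimes L.\]
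The target is a bounded complex of free $\F G$-modules. There is only one way to cut the word $[x|x^{p-1}|x|\cdots]$ into pieces of degrees $p,\dots,p,\epsilon$. So our cycle maps to $z_1\otimes\cdots\otimes z_t$ tensored with the generator of $L$, where
\[z_l=(p-1)!\sum_{a\in J_l}[e_a|e_{J_l\setminus a}].\]
By the K\"unneth formula for the complex of invariants, it suffices to show that $z_l$ is not the boundary of an invariant element of $Y(l)_3$.

Let $\sigma$ generate $\mathbb Z/p$, and put $\nu=1+\sigma+\dots+\sigma^{p-1}$. Then $z_l=-\nu y$, where $y=[e_a|e_{J_l\setminus a}]$ for any one $a\in J_l$. Every invariant element of the free module $Y(l)_3$ has the form $\nu y'$. Suppose that $\nu y=b(\nu y')$. Then $\nu$ kills $y-by'$. Since $Y(l)_2$ is free, $y-by'$ lies in $(\sigma-1)Y(l)_2$. Applying $b$ gives $by\in(\sigma-1)Y(l)_1=0$. This is false, because $by=-[e_{J_l}]$.\qed

\pfof{thm:lower} If $p=2$ or $k=0$, then $w=k$, and the bounds follow from (\ref{eq:zigzag}). So let $p$ be odd and $k\ge1$. We use the complexes $X$, $Z$ and $B$ of (\ref{eq:zigzag}).

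For the one dimensional algebra $\F$, choose a cycle in $Z_k(\F)$ whose image in $B(\F)$ is homologous to $\gamma_k(1)$. Let $c$ be its image in $X_k(\F)$. For a nonzero vector $x$ in any strongly abelian algebra, let $c(x)$ be the image of $c$ under the map induced by $1\mapsto x$. Then $c(x)$ is fixed by every automorphism that fixes $x$. If $G$ fixes $x$, naturality shows that the classes of $c(x)$ and $\gamma_k(x)$ correspond under $\HH_k(X)\cong\HH_k(B)$.

Fix $s\in\F^\times$. On any space with a chosen basis, let $\tau_a$ be the automorphism that multiplies the $a$-th basis vector by $s$ and fixes the others. Take first $V'=\F^{w+n}$ and $x=e_1+\dots+e_w$. Since $X_k(V')$ is finite dimensional, there is a polynomial $\theta$ with $\theta(s)=1$ such that, for each $a\le w$, the operator $\theta(\tau_a)$ projects $X_k(V')$ onto the generalized $s$-eigenspace of $\tau_a$. The element
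\[\Theta=\theta(\tau_1)\cdots\theta(\tau_w)\]
of the group algebra commutes with $G$, and it acts compatibly on $X$, $Z$ and $B$. So the class of $\Theta c(x)$ corresponds to the class of $\Theta\gamma_k(x)$. On $B$ we have $\pi_\chi\Theta=\pi_\chi$. By Lemma (\ref{lem:key}) these classes are nonzero, and in particular
\begin{equation}\label{eq:nonzero}
\Theta c(x)\ne0.
\end{equation}

Now let $V$ have basis $f_1,\dots,f_n$, and let $\mu_1,\dots,\mu_n$ be nonnegative integers with sum $w$. We claim that the operators $\tau_1,\dots,\tau_n$ on $X_k(V)$ have a nonzero joint generalized eigenspace with eigenvalues $s^{\mu_1},\dots,s^{\mu_n}$. Partition $\{1,\dots,w\}$ into sets $I_i$ of size $\mu_i$. Define an injection $\iota:V\to V'$ by
\[\iota(f_i)=\sum_{a\in I_i}e_a\ \text{ if }\mu_i>0,\qquad\iota(f_i)=e_{w+i}\ \text{ if }\mu_i=0.\]
The vector $v=\sum_{\mu_i>0}f_i$ maps to $x$. Let $U\subset X_k(V)$ be the subspace fixed by all $\tau_i$ with $\mu_i=0$. It contains $c(v)$, so the map $\Theta X(\iota)$ is nonzero on $U$ by (\ref{eq:nonzero}). When $\mu_i>0$, this map intertwines $\tau_i$ with $\prod_{a\in I_i}\tau_a$, whose only eigenvalue on the image of $\Theta$ is $s^{\mu_i}$. The claim follows.

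Generalized eigenspaces for different systems of eigenvalues are independent. For $s=-1$, the $\binom nw$ sequences $\mu$ of zeros and ones give different systems. If $|\F|>w+1$, we may take $s$ of order greater than $w$, and then all $\binom{n+w-1}{w}$ sequences give different systems.\qed

\pfof{thm:aut} Suppose that $\dim X_k=\binom{n+k-1}{k}$. Then $X_k=H_k(X)$, and this space is equivariantly isomorphic to $H_k(B)$. Let $z\in X_k$ correspond to the homology class of $\gamma_k(e_n)$. Since $n>w$, the group $G$ fixes $e_n$, so $z$ is an invariant cycle.

For $a\le w$, let $g_a$ be the automorphism that sends $e_n$ to $e_n+e_a$ and fixes the other basis vectors. The $g_a$ commute, and they are permuted by $G$. So
\[\Delta=(g_1-1)\cdots(g_w-1)\]
commutes with $G$. On $B$, each term of $g_a-1$ moves at least one unit of multidegree from the $n$-th place to the $a$-th place. Hence the image of $\Delta$ lies in multidegrees with at least $w$ nonzero entries. By (\ref{eq:tor}), the multidegrees in $H_k(B)$ have at most $k$ nonzero entries, and $k<w$. Therefore $\Delta z=0$.

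Let $\zeta\in\HH_k(B)$ correspond to the class of $z$, so that $\Delta\zeta=0$. Put $\omega=(0,\dots,0,w)$. The description of $\Delta$ also shows that $\pi_\chi\Delta=\pi_\chi\Delta\pi_\omega$. The group $G$ acts trivially on $B_\omega$, whose homology is spanned by $\gamma_k(e_n)$. So $\HH_k(B_\omega)\to H_k(B_\omega)$ is an isomorphism, and $\pi_\omega\zeta$ is the class of $\gamma_k(e_n)$. It follows that $\pi_\chi\Delta\zeta$ is the class of
\[\pi_\chi\Delta\gamma_k(e_n)=\sum_{I\subset\{1,\dots,w\}}(-1)^{w-\#I}\,\pi_\chi\gamma_k\Bigl(e_n+\sum_{a\in I}e_a\Bigr)=\pi_\chi\gamma_k(e_1+\dots+e_w).\]
By Lemma (\ref{lem:key}) this class is nonzero, which is a contradiction.\qed

Let $r_k(n)$ be the least integer for which some natural resolution $Q$ of finite type, defined on all finite dimensional restricted Lie algebras, has $\rank Q_k(\g)\le r_k(n)$ whenever $\dim\g=n$. Corollary (\ref{cor:dim}) and Theorem (\ref{thm:lower}) give the following.

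\begin{corollary}\label{cor:sharp}
Over every field of characteristic $p$, and for every fixed $k$,
\[r_k(n)=\frac{n^{w(k)}}{w(k)!}+O(n^{w(k)-1}).\]
The single resolution $P$ has this size for all $k$.\qed
\end{corollary}

\subsection{Algebras of Bounded Dimension}

If we fix $n$ and let $k$ grow, then $\rank P_k$ has order $k^{(p-1)n-1}$, whereas (\ref{eq:may}) has order $k^{n-1}$. The difference comes from monomials of large excess, and we can discard them. Fix $N$ and put $E=N(p-2)$. Let $A_{\le E}\subset A(M)$ be the space of laws of excess at most $E$, and let
\[T(M)=A_{\le E}+DA_{\le E}+\dots+D^{p-1}A_{\le E}\]
be the $p$-complex that it generates.

\begin{theorem}\label{thm:trunc}
On the category of restricted Lie algebras of dimension at most $N$, the contraction of $T(M)$ is $\Hom_u(P'(\g),M)$ for a natural resolution $P'$. There is a constant $c(p,N)$ such that, for $1\le n=\dim\g\le N$ and all $k$,
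\[\rank P'_k(\g)\le c(p,N)\binom{n+k-1}{k}.\]
\end{theorem}

\pf The operator $d_0$ raises excess by one. The operator $D-d_0$ does not raise it, because $x_1$ has excess 0, while $d-d_0$ replaces a variable of excess $p-2$ by terms of $\Psi$, which have excess at most $p-2$.

Write $R=R'\oplus R''$ as in Theorem (\ref{thm:abelian})(2). Choose free generators $h$ of $R''$ that are homogeneous in weight and excess, and let $e(h)$ be the excess of $h$. For $m\in M$ and $0\le j<p$, the element $D^j(h\otimes m)$ equals $d_0^jh\otimes m$ plus terms of smaller excess. By triangularity,
\[A(M)=(R'\otimes M)\oplus\bigoplus_h\bigoplus_{j=0}^{p-1}D^j(h\otimes M),\]
and each $D^j$ is injective on $h\otimes M$. Moreover, $A_{\le E}$ is the sum of $R'\otimes M$ and the summands with $e(h)+j\le E$.

Consider the sum of $R'\otimes M$ and all the summands with $e(h)\le E$. It contains $A_{\le E}$ and is contained in $T(M)$. It is stable under $D$, because $d_0R'\subset R'$ implies $D(R'\otimes M)\subset A_{\le E}$. Hence it equals $T(M)$. The summands with $e(h)>E$ form a free $p$-complex complementary to $T(M)$. So the contraction of $T(M)$ has the same cohomology as $C^*(\g;M)$.

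In each weight, our decomposition identifies $T(M)$ with a direct sum of copies of $M$, naturally in the module $M$. The contraction is therefore $\Hom_u(P',M)$ for a complex $P'$ of free modules, and taking $M=u^*$ shows that $P'$ is a resolution. Pulling back along a homomorphism of restricted Lie algebras preserves excess and commutes with $D$. Thus $P'$ is natural.

Finally, $T(M)$ lies in excess at most $E+p-1$. A monomial of this kind is a monomial in the $y_{1\alpha}$ times one of at most $c_0(p,N)$ monomials in the other variables. Since $w(k)\le pk$, the number of those that have weight $w(k)$ is at most
\[c_0(p,N)\binom{n-1+pk}{n-1}\le c_0(p,N)\,p^{n-1}\binom{n+k-1}{k}.\]
This gives the bound.\qed

\section{Algebraic Interpretations}

We have $C^0(\g;M)=M$ and $\delta m=x_1m$, so the 0-cocycles are the invariants. A 1-cochain is a law $\psi(x_1)$ with $\psi:\g\to M$ linear. By (\ref{eq:bell}),
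\[\delta\psi=\sum_{j=0}^{p-1}(-1)^j\beta_{p-1-j}(x)\,\psi(x_{j+1}),\qquad\text{where }x_p=-\Psi(x).\]
Let $p$ be odd. The part of $\delta\psi$ that involves only $x_1$, and the part that is bilinear in $x_1$ and $x_{p-1}$, are respectively
\begin{equation}\label{eq:parts}
x_1^{p-1}\psi(x_1)-\psi(x_1^{[p]})\quad\text{and}\quad\psi([x_1,x_{p-1}])-x_1\psi(x_{p-1})+x_{p-1}\psi(x_1).
\end{equation}
Up to sign, these are the two components of the coboundary in \cite{E}. They vanish when $\psi$ is a restricted derivation.

In degree 2, let $\mathfrak e$ be a restricted extension of $\g$ by a strongly abelian ideal $M$, with a linear section $\sigma:\g\to\mathfrak e$. Then
\[f(x)=\Psi(\sigma x)-\sigma\Psi(x)\]
is an element of $C^2(\g;M)$. By (\ref{eq:curv}) and Lemma (\ref{lem:flat}), the operator $(d+\sigma x_1)^p$ on $A(u(\mathfrak e))$ is multiplication by $f$. Hence $f$ commutes with $d+\sigma x_1$, which says that $Df=0$. Thus the extension has a 2-cocycle, namely the $p$-curvature of the lifted connection.

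Theorem (\ref{thm:aut}) is at odds with the count in \cite[Section 3.2]{E}, where the basis-free 2-cochains are assigned the dimension $\binom{n+1}{2}m$. Those cochains are pairs $(\phi,\omega)$, where $\phi$ is alternating and $\omega$ has the ``$*$-property'' with respect to $\phi$. The count assumes that every $\phi$ admits such an $\omega$, and this can fail. For $p=3$ and abelian $\g$, the $*$-property requires
\[\omega(g+h)=\omega(g)+\omega(h)+(g-h)\phi(g,h).\]
Comparing the expansions of $\omega((g+h)+g')$ and $\omega(g+(h+g'))$ gives
\[g\phi(h,g')-h\phi(g,g')+g'\phi(g,h)=0.\]
So $\omega$ can exist only if $\phi$ is a Chevalley--Eilenberg cocycle. For a strongly abelian algebra of dimension 3 and $M=u$, not every $\phi$ is a cocycle. This example concerns only the cochains that are not closed. The correct minimal size in degree 2 is as follows.

\begin{theorem}\label{thm:two}
If $p$ is odd and $|\F|>p+1$, then
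\[r_2(n)=\binom{n+p-1}{p}+\binom n2.\]
\end{theorem}

\pf Take $k=2$ and $s$ of order greater than $p$ in the proof of Theorem (\ref{thm:lower}). That proof finds in $X_2(V)$ the system of eigenvalues $(s^{\mu_i})$ for every $\mu$ with sum $p$. By (\ref{eq:tor}), the subquotient $H_2(X)$ supplies the systems for the $\binom n2$ sequences $\mu$ with two ones and all other entries zero. All these systems are different, which gives the lower bound.

For the upper bound, let $\Gamma^p\g$ be the $p$-th divided power of $\g$. Put
\[Q_0=u,\qquad Q_1=u\otimes\g,\qquad Q_2=u\otimes(\Gamma^p\g\oplus\Lambda^2\g).\]
Let $Q_1\to Q_0$ be multiplication, and let $Q_2\to Q_1$ be the map that induces the two expressions (\ref{eq:parts}). This is a complex, because those expressions are components of $\delta\psi$. If they both vanish, then $\psi$ is a restricted derivation. Restricted derivations modulo inner ones form $H^1(\g;M)$ \cite{H}, so they are all inner when $M$ is injective. Hence the complex is exact at $Q_1$. We continue it to a natural resolution of finite type by setting $Q_{j+1}=u\otimes\Ker(Q_j\to Q_{j-1})$ for $j\ge2$.\qed

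\section{Multiplicative Structures}

Let $M$ and $M'$ be modules. For $f\in A(M)$ and $g\in A(M')$, write $f\cdot g\in A(M\otimes M')$ for the pointwise tensor product. For $f\in C^k(\g;M)$ and $g\in C^l(\g;M')$, we define
\[f\cup g=\begin{cases}f\cdot g&\text{if $k$ or $l$ is even,}\\[2pt]
\displaystyle\sum_{j=0}^{p-2}(-1)^{j+1}D^jf\cdot D^{p-2-j}g&\text{if $k$ and $l$ are odd.}\end{cases}\]
In both cases the result has weight $w(k+l)$.

\begin{theorem}\label{thm:cup}
We have $\delta(f\cup g)=\delta f\cup g+(-1)^kf\cup\delta g$, and $\cup$ induces the cup product in restricted cohomology. The interchange of $M$ and $M'$ takes $f\cup g$ to $(-1)^{kl}g\cup f$, already on cochains.
\end{theorem}

\pf The operator $D$ obeys the Leibniz rule for $f\cdot g$. This proves the first formula when $k$ and $l$ are even. When exactly one of them is odd, the formula is the identity
\[D^{p-1}(f\cdot g)=\sum_{j=0}^{p-1}(-1)^jD^jf\cdot D^{p-1-j}g,\]
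with its first or last term separated. When both are odd, the sum $D(f\cup g)$ telescopes to $D^{p-1}f\cdot g-f\cdot D^{p-1}g$, as required.

The pairing $\cup$ is natural in $M$ and $M'$. Applying it to the identity maps of $P_k$ and $P_l$ gives module maps $P_{k+l}\to P_k\otimes P_l$ that induce it. By the first formula, these form a chain map $P\to P\otimes P$ over the identity of $\F$. Any such chain map induces the cup product. For the last statement, replace $j$ by $p-2-j$ in the definition.\qed

\chapter{Conclusions}

The complex $C^*(\g;M)$ supplies the cochains and coboundary operators in all degrees that were asked for in \cite{E}. In particular, it gives $H^3(\g;\g)$ for every $\g$ and every $p$. Its terms depend only on the vector spaces $\g$ and $M$, and its differential is a filtered deformation of the one for $\g_0$. In this sense the general theory is a deformation of the abelian one, as Evans anticipated. The dimensions (\ref{eq:may}), however, are compatible with naturality only when $p=2$. For odd $p$, the leading term is instead that of $\dim S^{w(k)}\g$.

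Three questions remain open. First, for odd $p$ and $k\ge3$ we know only the leading term of $r_k(n)$. Theorem (\ref{thm:two}) shows that $P$ itself is not smallest in the lower order terms. Second, the resolution of Theorem (\ref{thm:trunc}) depends on the bound $N$. We do not know whether one resolution, natural in all dimensions, can have rank of order $k^{n-1}$ for every $n$. Third, for resolutions that are natural only under isomorphisms, Theorem (\ref{thm:aut}) excludes the rank $\binom{n+k-1}{k}$, but we have not determined the optimal order of growth.

\end{document}
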